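# Stable Superflow of a Two-Dimensional Bose Gas in a Random Potential: Nonzero Critical Velocity in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a two-dimensional lattice Bose gas in a Gaussian random potential can carry a stable flow as the system size tends to infinity. Within the zero-temperature Gross-Pitaevskii and Bogoliubov theory, and without expanding in the disorder, we prove that it can. For every interaction and disorder strength there are Landau and dynamically stable states whose current density is bounded below independently of the size. When the mean-field interaction energy is large compared with the hopping energy, we also obtain a bound that stays positive in the limit of weak disorder.

## 1 Introduction

A superfluid flows without friction only below a critical velocity. An obstacle lowers this velocity, because the flow speeds up around it and sheds vortices [1]. Experiments with cold atoms show that a random potential also damps a sufficiently fast flow [2,3]. For a weakly interacting gas at zero temperature, steady flows are solutions of the Gross-Pitaevskii (GP) equation. A solution is Landau stable if small perturbations cannot lower its energy, and dynamically stable if its Bogoliubov frequencies are real [4].

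A large random sample contains very unfavorable obstacles, so it is not obvious that any flow survives the thermodynamic limit. In one dimension the critical velocity is governed by extreme values of the potential [5]. For the two-dimensional Bose-Hubbard model with Gaussian disorder of strength $V_0$, Haga [6] computed a hydrodynamic critical velocity in a self-consistent Bogoliubov approximation. It decreases with the size $L$ roughly as $L^{-f(V_0)}$, and whether it really tends to zero was left open. Reference [6] also argued that the microscopic critical velocity, above which the GP equation has no stable solution, is smaller still and vanishes for any unbounded disorder. Haga and Ueda [7] later found that the flow causes a power-law decay of the disorder-averaged phase correlation, and again listed the thermodynamic limit of the critical velocity as unresolved. More recent analytical work in two dimensions concerns a single obstacle [8].

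In superconductors, currents are stabilized by the pinning of vortices [9]. Pinning by a lattice is familiar from Josephson arrays [10], where the effect of large defects has also been studied [11]. Rigorous results exist for permanent currents in multiply connected domains [12], vortices held by holes [13], metastable lattice vortices [14], and interfaces in random media [15]. These results do not address a bulk current in an arbitrarily large sample with arbitrarily strong defects.

In this paper we prove that the critical velocity does not vanish, even in the microscopic sense. The largest current density $j_{\rm c}$ of a stable GP solution obeys

$$\liminf_{L\to\infty}j_{\rm c}\ge e^{-C/V_0^2}>0\quad\text{almost surely}.$$

This holds at every positive chemical potential, including the weak-coupling regime of Ref. [6]. For large chemical potential we show in addition that $\liminf_{V_0\to0}\liminf_{L\to\infty}j_{\rm c}>0$. The idea is that unbounded disorder produces holes that can hold vortices, and trapped vortices can steer the current around every dangerous region.

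Section 2 defines the model. In Sec. 3 we formulate stability and estimate the condensate at rest. Section 4 develops a variational construction of flowing states. The two main results are stated and proved in Sec. 5, and Sec. 6 discusses their scope.

## 2 Model

We take the Hamiltonian of Ref. [6] on an $L\times L$ periodic square lattice,

$$\hat H=-J\sum_{\langle xy\rangle}(\hat b_x^\dagger\hat b_y+\hat b_y^\dagger\hat b_x)+\frac U2\sum_x\hat b_x^\dagger\hat b_x^\dagger\hat b_x\hat b_x+\sum_xV_x\hat b_x^\dagger\hat b_x .$$

Here $J,U>0$, and the $V_x$ are independent centered Gaussians of variance $V_0^2$. We measure energies in units of $J$ and replace $\hat b_x$ by $\sqrt{J/U}\,\psi_x$. Up to a constant factor, the grand canonical GP energy is

$$E(\psi)=\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_x\Big(W_x|\psi_x|^2+\tfrac12|\psi_x|^4\Big),\qquad W_x=V_x-\mu. \tag{1}$$

The chemical potential $\mu>0$ is fixed and counted from the band bottom. For a clean gas of density $n$ at rest it equals $Un/J$. The bond current and the current density are

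$$j_{xy}=2\,{\rm Im}\,\bar\psi_x\psi_y,\qquad \bar j=L^{-2}\sum_xj_{x,x+e_1}.$$

Fields are extended periodically to $\mathbb Z^2$, and distances are taken in the maximum norm. We write $B_s(x)$ for the box $|y-x|\le s$, call the set $|y-x|=s$ a ring, and round radii to integers. We put $(\nabla f)_{xy}=f_y-f_x$, $\Delta f_x=\sum_{y\sim x}(f_y-f_x)$ and ${\rm osc}=\max-\min$.

We fix an arbitrary $V_1$ and assume $0<V_0\le V_1$. The positive constants $C,c,\alpha$ depend only on $\mu$ and $V_1$. A statement holds *typically* if its probability is $1-O(L^{-2})$ as $L\to\infty$ at fixed parameters.

## 3 Bogoliubov theory with disorder

### 3.1 Stability and critical current

A stationary state satisfies $A\psi=0$, where $A=-\Delta+W+|\psi|^2$. Expanding around this deformed condensate, which is the first decomposition scheme of Ref. [6], gives the Bogoliubov form

$$\mathcal H(\xi)=\langle\xi,A\xi\rangle+2\sum_x({\rm Re}\,\bar\psi_x\xi_x)^2. \tag{2}$$

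We call $\psi$ *stable* if it is a local minimum of $E$. Such a state is Landau stable, and $\mathcal H\ge0$. It is also dynamically stable. Indeed, in real coordinates the linearized dynamics has the matrix $\mathcal J\mathcal H$ with $\mathcal J$ antisymmetric, and its nonzero eigenvalues are those of the antisymmetric matrix $\mathcal H^{1/2}\mathcal J\mathcal H^{1/2}$.

Let $j_{\rm c}$ be the supremum of $\bar j$ over stable states. From $\langle\psi,A\psi\rangle=0$ we get $\sum|\psi_x|^4\le\sum W_x^2$. Typically, therefore, all stationary states have density at most $C$. A lower bound on $j_{\rm c}$ is thus also a lower bound on the critical velocity, defined as current divided by density.

### 3.2 The condensate at rest

Put $\nu=\min(\mu/2,8)$. Choose $\ell$ so that the lowest Dirichlet eigenvalue of $-\Delta$ on an $\ell\times\ell$ square is at most $\nu/2$. A site is a *well* if it lies in such a square on which $W\le-\nu$. Typically wells exist, and then $E$ has a strictly positive minimizer $\phi$. It obeys

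$$\phi_x^2=-W_x+\Delta\phi_x/\phi_x. \tag{3}$$

Using Eq. (3), one obtains the splitting of Lassoued and Mironescu [16],

$$E(\phi w)-E(\phi)=\sum_{\langle xy\rangle}\kappa_{xy}|w_x-w_y|^2+\frac12\sum_x\phi_x^4(1-|w_x|^2)^2,\qquad\kappa_{xy}=\phi_x\phi_y. \tag{4}$$

Projecting each $w_x$ onto the unit disk does not increase this expression.

Equation (3) has three further consequences, in which $t\ge0$.

(a) At a well, $\phi\ge c$. Let $g$ be the positive Dirichlet eigenfunction of the square. Where $\phi/g$ is smallest we have $\Delta\phi/\phi\ge-\nu/2$, so $\phi^2\ge\nu/2$ there. This bounds $\phi/g$ below on the square.

(b) If $W_y\le t$ and $z\sim y$, then $\min(1,\phi_y)\ge\min(1,\phi_z)/(t+5)$. This follows from $\phi_z\le(4+W_y+\phi_y^2)\phi_y$.

(c) If $W_z\ge-t-9-|z-y|$ for all $z$, then $\phi_y^2\le t+10$. Put $\rho_z=t+4+|z-y|$. Where $\phi_z/\rho_z$ is largest we have $\Delta\phi_z/\phi_z\le1$, so $\phi_z^2\le\rho_z+6$. Hence $\phi_y^2\le\rho_y^2(\rho_z+6)/\rho_z^2\le\rho_y+6$.

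For integer $t\ge0$, set $\chi_t(y)=0$ if both of the following hold, and $\chi_t(y)=1$ otherwise:

- $W\ge-t-9$ on $B_t(y)$;
- some path of at most $t$ steps, on which $W\le t$, joins $y$ to a well.

For $1\le s\le\sqrt L$, we call $B_s(x)$ *regular off* a set $Z$ if

$$\sum_{y\in B_s(x)\setminus Z}\ \sum_{t=0}^{s}(t+7)^{2t+2}\chi_t(y)\le Ms^2. \tag{5}$$

When $Z$ is empty we say *regular*.

**Lemma 1.** *There are $M$ and $s_0$, depending only on $\mu$ and $V_1$, with the following properties.*

*(i) For every $q$, a box of radius $s$ fails to be regular with probability at most $C_qs^{-q}$.*

*(ii) Typically, whenever $s\ge s_0$ and $B_{s'}(x)$ is regular off $Z$ for all $s\le s'\le\sqrt L$, we have $\chi_t=0$ on $B_s(x)\setminus Z$ for all $t>s$, and*

$$\sum_{y\in B_s(x)\setminus Z}(\phi_y^2+\phi_y^{-2})\le Cs^2. \tag{6}$$

*Proof.* An $\ell\times\ell$ square has $W\le-\nu$ with probability at least $2^{-\ell^2}$. Together with the Gaussian tail, this gives $\mathbb P(\chi_t=1)\le Ce^{-ct^2}$ for $t\le\sqrt L$. The mean of the sum in Eq. (5) is therefore at most $(M-1)s^2$ for a suitable $M$.

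The variable $\chi_t(y)$ depends only on $B_{t+\ell}(y)$, so the sum over $y$ splits into $(2t+2\ell+1)^2$ sums of independent terms. For $q\ge2$, the Marcinkiewicz-Zygmund inequality bounds the $L^q$ norm of the centered double sum by

$$C_q\,s\sum_t(t+7)^{2t+2}(t+\ell)^2e^{-ct^2/q}\le C_q's.$$

Markov's inequality gives (i).

Typically $\chi_t$ vanishes identically for $t=\lceil\ln L\rceil$, and hence for all larger $t$. If $s<t\le\sqrt L$, a single site of $B_s(x)\setminus Z$ with $\chi_t=1$ would violate Eq. (5) for $B_t(x)$, provided $s_0$ is large. Finally, (a)–(c) give

$$\phi_y^2+\phi_y^{-2}\le C+C\sum_t(t+7)^{2t+2}\chi_t(y),$$

which yields Eq. (6). ∎

## 4 General formalism

### 4.1 A reference flow that avoids rare regions

We use scales $S$ that are powers of two between $S_0$ and $S_1$. Here $S_0$ is independent of $L$, and $S_1$ is the largest power of two not exceeding $L^{1/4}$. Suppose that we have a notion of *$S$-bad site* such that

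$$\{x\text{ is }S\text{-bad}\}\text{ depends only on }W\text{ in }B_{30S}(x)\text{ and has probability}\le S^{-20}. \tag{7}$$

Typically there is then no $S_1$-bad site. Let $\mathcal B$ be the union of the boxes $B_{30S}(x)$ over all scales and all $S$-bad $x$. The next lemma is a first-passage percolation estimate; see Ref. [17] for a related result.

**Lemma 2.** *If $S_0$ exceeds an absolute constant, there is typically a function $\tau$ on $\mathbb Z^2$ with $|\nabla\tau|\le1$, with $\nabla\tau=0$ on bonds touching $\mathcal B$, and with*

$$\tau(y+Le_1)=\tau(y),\qquad\tau(y+Le_2)=\tau(y)+L/10.$$

*Proof.* Consider a self-avoiding path with $N=\lfloor L/4\rfloor$ sites, starting in the fundamental domain. Fix $S$, and put $R=S^3$ and $k=\lceil N/R\rceil\ge L^{1/4}/5$. The $30S$-neighborhood of the path is covered by $k$ boxes $B_{3R}(z_i)$ with $z_i\in R\mathbb Z^2$ and $|z_{i+1}-z_i|\le2R$. There are at most $L^225^k$ such covers. Each has at most $49S^6k$ sites and diameter less than $L/2$.

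By independence, the probability that some cover contains $k$ $S$-bad sites at mutual distances above $60S$ is at most

$$L^225^k\binom{49S^6k}{k}S^{-20k}\le L^22^{-k}.$$

Typically this happens at no scale. The sites of the path that belong to $\mathcal B$ because of scale $S$ then lie in $k$ boxes of radius $90S$, so there are at most $CN/S$ of them. Summing over $S$, every such path has at most $N/4$ sites in $\mathcal B$.

Give a bond cost 0 if it touches $\mathcal B$, and cost 1 otherwise. Each of these paths costs at least $N/2-1\ge L/10$. For $0\le y_2\le L$, let $\tau(y)$ be the smaller of $L/10$ and the least cost of reaching $y$ from the half-plane $y_2\le0$. Extend $\tau$ by the stated periodicity. ∎

We label each plaquette by its lower left corner. A function $h$ on plaquettes is a *stream function* of $j$ if $j_e=h(\text{left of }e)-h(\text{right of }e)$ for each oriented bond $e$. For a finitely supported bond field $\zeta$, summation by parts gives

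$$\sum_ej_e\zeta_e=\sum_Ph(P)\,{\rm circ}_P\,\zeta, \tag{8}$$

where ${\rm circ}_P$ is the counterclockwise circulation around the plaquette $P$. The stream function $h^*=10I\tau$ defines a conserved periodic *reference current* $j^*$ with current density $I$.

### 4.2 Vortex traps

Let $a$ be a large integer, to be fixed in Sec. 5.1. Until then all constants are independent of $a$.

A site $p$ carries the *pattern* if $W\ge a^4$ on the *hole* $Q_p=B_a(p)$ and $-9\le W\le-8$ on the *collar* $B_{a^2}(p)\setminus Q_p$. Let $\varpi>0$ be the probability of this event. Distinct sites carrying the pattern are more than $a^2$ apart, and all collar sites are wells.

We call $p$ a *trap of order $m$* if it carries the pattern and

$$B_s(x)\text{ is regular off }Q_p\text{ whenever }\max(a,|x-p|)\le s^2\text{ and }s\le m. \tag{9}$$

A *trap* is a trap of order $\sqrt L$. After the next paragraph, "hole" always means the hole of a trap.

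Overwriting the potential with the pattern cannot increase $\chi_t(y)$ for $y\notin Q_p$. Indeed, the pattern has $W\ge-9$, a path to a well can be stopped at its first collar site, and wells outside the pattern remain wells. Given the pattern, condition (9) therefore fails with probability at most $\sum_{s\ge\sqrt a}9s^4C_qs^{-q}\le1/2$. So $p$ is a trap of order $m$ with probability at least $\varpi/2$. For $m\ge a$ this event depends only on $B_{3m^2}(p)$.

Near a trap we have

$$4\le\phi_y^2\le10\quad(a<|y-p|\le5a),\qquad\phi\le13a^{-4}\ \text{ on }Q_p. \tag{10}$$

The lower bound follows from Eq. (3). The upper bound is (c) with $t=0$, whose hypothesis follows from the pattern and Lemma 1(ii) for $B_{5a}(p)$. The last bound follows from Eq. (3) at the maximum of $\phi$ in $Q_p$.

We now call $x$ $S$-bad if either of the following holds:

- some $B_s(y)$ with $|y-x|\le20S$ and $S^{1/10}\le s\le S$ is not regular;
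- some horizontal segment of $\lceil\sqrt S\rceil$ sites in $B_{10S}(x)$ contains no trap of order $S^{1/10}$.

The first event has probability at most $C_qS^{3-q/10}$. Each segment offers at least $S^{3/10}/8$ independent trials, so the second has probability at most $CS^2\exp(-\varpi S^{3/10}/16)$. Condition (7) thus holds if

$$S_0\text{ is the least power of two above }C\varpi^{-10}+a^{10}. \tag{11}$$

We work from now on in the typical event on which Lemmas 1(ii) and 2 apply, no site is $S_1$-bad, and all boxes with $S_1^{1/10}\le s\le\sqrt L$ are regular. Covering the torus by such boxes gives $\sum_x(\phi_x^2+\phi_x^{-2})\le CL^2$.

Let $S(x)$ be the least scale such that $x$ is not bad at that scale or any larger one. For $S\ge S(x)$ we claim that

$$B_s(y)\text{ is regular if }S^{1/10}\le s\le\sqrt L\text{ and }|y-x|\le10S+s^2. \tag{12}$$

For $s\ge S_1^{1/10}$ this is part of the typical event. Otherwise, use that $x$ is not bad at the least scale $S'\ge\max(S,s^2)$. By (12), every trap of order $S^{1/10}$ in $B_{10S}(x)$ is a trap. Hence

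$$\text{every horizontal segment of }\lceil\sqrt S\rceil\text{ sites in }B_{10S}(x)\text{ contains a trap}. \tag{13}$$

Let $\hat Q_p$ be the set of plaquettes touching $Q_p$. We call these *trap plaquettes*. Bonds touching a hole are *hole bonds*, and the others are *bulk bonds*.

Take $0\le I\le1/(200S_0)$, and redefine $h^*$ to equal $h^*(p)$ on each $\hat Q_p$. Then $j^*=0$ on hole bonds and $|j^*|\le1$ everywhere. For traps $p,q\in B_{5S}(x)$,

$$|h^*(p)-h^*(q)|\le S,\qquad\text{and}\qquad|h^*(p)-h^*(q)|\le1\ \text{ if }S=S(x). \tag{14}$$

The second bound follows from the choice of $I$ if $S(x)=S_0$. If $S(x)>S_0$, then $x$ is $S(x)/2$-bad, so $\tau$ is constant on $B_{15S(x)}(x)$.

### 4.3 An auxiliary variational problem

Let $F$ be the even $C^2$ function with $F(u)=1-\cos u$ for $|u|\le1$ and $F''=\cos1$ elsewhere. Then $1/2\le F''\le1$.

A *configuration* consists of a field $w$, with modulus $r=|w|$, and real numbers $u_{xy}=-u_{yx}$ on bulk bonds. We require that

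- $r\le1$ everywhere, and $r\ge1/2$ outside the holes;
- $\bar w_xw_y=r_xr_ye^{iu_{xy}}$ on bulk bonds;
- ${\rm circ}_P\,u=0$ for every plaquette $P$ other than the trap plaquettes.

The winding numbers around the holes and around the torus are free.

Define $\mathcal F(w,u)$ from the right side of Eq. (4) as follows. On bulk bonds, replace $|w_x-w_y|^2$ by $(r_x-r_y)^2+2r_xr_yF(u_{xy})$, which changes nothing where $|u_{xy}|\le1$. Then subtract $\sum_ej_e^*u_e$. The functional is continuous and coercive on a closed set, so it has a minimizer, which we denote by $(w,u)$.

Put $j_{xy}=2\kappa_{xy}r_xr_yF'(u_{xy})$ on bulk bonds and $j_{xy}=2\kappa_{xy}{\rm Im}\,\bar w_xw_y$ on hole bonds. On bulk bonds,

$$j_e=\gamma_eu_e,\qquad\kappa_e/4\le\gamma_e\le2\kappa_e.$$

On hole bonds we set $\gamma_e=1$. Comparison with $(w,u)=(1,0)$ gives $\frac18\sum\kappa u^2\le\sum|u|$. Hence $\sum\kappa u^2\le CL^2$ and

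$$|j_e|\le CL^2. \tag{15}$$

Let $\zeta$ be a periodic bond field with $e^{i\zeta_{xy}}=g_y/g_x$ for some periodic $g$ of modulus one, and with zero circulation away from trap plaquettes. Then $(g^{\pm1}w,u\pm\zeta)$ are configurations. As a function of its phase shift, the energy of a bond has first derivative $j_e$ at zero and second derivative at most $2\kappa_e$. Minimality therefore gives

$$\Big|\sum_e(j_e-j_e^*)\zeta_e\Big|\le\sum_e\kappa_e\zeta_e^2. \tag{16}$$

Taking $\zeta$ to be an infinitesimal gradient shows that $j$ is conserved, so it has a stream function $h$ on $\mathbb Z^2$. Taking $\zeta=2\pi/L$ on all bonds in the direction $e_1$ gives

$$|\bar j-I|\le C/L. \tag{17}$$

Call $B_s(x)$ *tame* if $\sum(\gamma_e+\gamma_e^{-1})\le Cs^2$, with the sum taken over the bonds of $B_{s+1}(x)$. By Lemma 1, the boxes in (9) and (12) are tame for $s<\sqrt L-1$. So are all boxes of such radii centered at a trap. A dyadic decomposition then gives, for a trap $p$ and $R\ge2$,

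$$\sum_{e\subset B_R(p)}\frac{\gamma_e}{(1+|e-p|)^2}\le C\ln R. \tag{18}$$

Now take distinct traps $p,q$ with $|p-q|\le10S_1$, and regard their plaquette centers as complex numbers at Euclidean distance $d$. The angle $\arg[(z-p)/(z-q)]$ has a bounded single-valued branch outside the disk of radius $2d$ around $p$. Cut this branch off smoothly between the radii $3d$ and $4d$.

The increments of the resulting angle along the bonds form an allowed $\zeta$. It has circulation $2\pi$ at $p$ and $-2\pi$ at $q$, and $|\zeta_e|\le C/(1+{\rm dist}(e,\{p,q\}))$. Equations (8), (16) and (18) yield

$$|h(p)-h(q)|\le|h^*(p)-h^*(q)|+C\ln|p-q|. \tag{19}$$

Physically, inserting a trapped vortex pair cannot lower $\mathcal F$. Also, by Eq. (10) the current on hole bonds is at most $Ca^{-4}$, so

$${\rm osc}_{\hat Q_p}h\le Ca^{-3}. \tag{20}$$

### 4.4 Estimates for the stream function

Join neighboring plaquettes with conductance $1/\gamma_e$, where $e$ is their common bond. The words harmonic and subharmonic refer to this network. We write $\mathcal D(f,g)=\sum\gamma^{-1}\nabla f\,\nabla g$ and $\mathcal D(f)=\mathcal D(f,f)$, and $\mathcal D_k$ is the sum restricted to a box of radius $k$. The circulation constraint says that $h$ is harmonic away from the trap plaquettes.

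We use three elementary facts about concentric tame boxes. First, for $R\ge2s$, a cutoff $\eta$ that interpolates logarithmically between 0 and 1 from radius $s$ to radius $R$ satisfies

$$\sum(\gamma+\gamma^{-1})(\nabla\eta)^2\le C/\ln(R/s). \tag{21}$$

Second, if $f$ oscillates by at least $\delta$ on each ring with radius in $(k,2k]$, then

$$\delta^2\le C[\mathcal D_{2k}(f)-\mathcal D_k(f)]. \tag{22}$$

This follows by summing $|\nabla f|$ over these rings and applying the Cauchy-Schwarz inequality. Third, on every bond,

$$\nabla f\,\nabla(\eta^2f)=[\nabla(\eta f)]^2-f_xf_y(\nabla\eta)^2. \tag{23}$$

With a linear cutoff, Eq. (23) shows that a nonnegative subharmonic $f$ obeys

$$\mathcal D_k(f)\le C\max_{B_{2k}}f^2. \tag{24}$$

The next lemma uses Widman's hole-filling argument [18]. That averaged bounds on the coefficients suffice in the plane is known from Ref. [19].

**Lemma 3.** *Let $f\ge0$ be subharmonic inside $B_R(x)$. Suppose that for $s\le k\le R$ the box $B_k(x)$ is tame and $f$ has a zero on the ring of radius $k$. Then*

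$$\max_{B_s(x)}f\le C(s/R)^\alpha\max_{B_R(x)}f.$$

*Under the same tameness assumption, a harmonic $f$ satisfies this inequality with ${\rm osc}$ in place of $\max$.*

*Proof.* By the maximum principle, $f$ oscillates by at least $\max_{B_{2k}}f$ on each ring with radius in $(2k,4k]$. Equations (22) and (24) give $\mathcal D_k\le C(\mathcal D_{4k}-\mathcal D_k)$, that is, $\mathcal D_k\le\frac C{C+1}\mathcal D_{4k}$. Iterate, using Eq. (22) at the smallest radius and Eq. (24) at the largest. For harmonic $f$, apply the result to the positive and negative parts of $f-f(x)$, each of which has a zero on every ring. ∎

**Lemma 4.** *For every $x$, with $S=S(x)$, we have ${\rm osc}_{B_{2S}(x)}h\le C\ln S$.*

*Proof.* For any scale $S\ge S(x)$, put $\omega(S)={\rm osc}_{B_{2S}(x)}h$. Let $h_+$ and $h_-$ be the extreme values of $h$ on the trap plaquettes in $B_{4S}(x)$. The functions $(h-h_+)^+$ and $(h_--h)^+$ are subharmonic inside this box and vanish on its trap plaquettes.

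Let $f$ be either function. By (12), (13) and Lemma 3, there is a constant $C_1$ such that

$$f(y)\le\tfrac12\max_{B_{C_1\sqrt S}(y)}f$$

whenever that box lies in $B_{4S}(x)$. Starting in $B_{2S}(x)$, we can iterate this at least $c\sqrt S$ times. Since $S_0$ is large,

$$\omega(S)\le h_+-h_-+S^{-20}\omega(2S).$$

Equation (15) gives $\omega(2S_1)\le(2S_1)^{10}$. By Eqs. (14), (19) and (20), $h_+-h_-\le S+C\ln S$. Downward induction gives $\omega(S)\le S^{10}$ for all $S\ge S(x)$. At $S=S(x)$ the second bound in Eq. (14) applies, and the claim follows. ∎

Since $S(x)$ is unbounded, we need to replace it by the distance to the nearest trap.

**Lemma 5.** *Let $x$ lie outside the holes, let $p$ be a nearest trap, and put $D=|x-p|$. Then ${\rm osc}_{B_D(x)}h\le C\ln D$.*

*Proof.* Put $S=S(x)$. By (13), $D\le\sqrt S$, so $B_S(p)\subset B_{2S}(x)$. In the rest of this proof, boxes and rings are centered at $p$ unless stated otherwise.

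Let $G$ vanish on $\hat Q_p$, equal a positive constant on the ring of radius $S$, and be harmonic in between. Normalize it to carry unit flux. If $f$ is constant on each of the two boundary sets, then $\mathcal D(G,f)$ is the difference of these constants. In particular, a truncation of $G$ to an interval of length $\delta$ has energy at most $\delta$. Write $G_s=\max_{B_s}G$.

*Upper bound.* Let $a\le s\le S/2$ and $f=\min(G,G_s)$. By the maximum principle, $f$ equals $G_s$ somewhere on each ring with radius in $[s,2s]$. So $G_s$ is at most the mean of $f$ on such a ring plus its total variation along the ring. We bound the mean by summing $|\nabla f|$ along nearly straight paths from $p$, and then average over the rings. With Eq. (18),

$$G_s\le C\sum_{e\subset B_{2s}}\frac{|\nabla f|}{1+|e-p|}\le C(G_s\ln s)^{1/2}.$$

Hence $G_s\le C\ln s$.

*Lower bound.* Let $a^2/2\le|y-p|\le S$ and $s=\lfloor|y-p|/2\rfloor$. Let $\eta$ rise logarithmically from 0 at radius $2a$ to 1 at radius $s$. Then

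$$1=\mathcal D(G,\eta)=\mathcal D(\min(G,G_s),\eta)\le[G_s\mathcal D(\eta)]^{1/2}.$$

By Eq. (21), $G_s\ge c\ln(s/2a)$.

Suppose that $\delta=G_s-G(y)$ is positive. By the maximum and minimum principles, each ring with radius in $[s,2s]$ contains a point with $G\ge G_s$ and a point with $G\le G(y)$. Applying Eq. (22) to the truncation of $G$ to $[G(y),G_s]$ gives $\delta^2\le C\delta$. In all cases, therefore, $G(y)\ge G_s-C\ge c\ln|y-p|$ for large $a$.

*Comparison.* Lemma 4 and Eqs. (14), (19) and (20) now give

$$|h-h(p)|\le1+CG$$

on the outer ring and on all trap plaquettes in $B_S$. Both $h$ and $G$ are harmonic elsewhere, so this inequality holds throughout $B_S$. Since $B_D(x)\subset B_{2D}(p)$, the upper bound on $G_{2D}$ completes the proof. ∎

## 5 Results

### 5.1 Arbitrary interaction and disorder strength

**Theorem 1.** *For all $\mu>0$ and $V_1>0$ there is a constant $C$ such that the following holds typically for each $0<V_0\le V_1$. For every $I\in[0,e^{-C/V_0^2}]$ there is a stable state with $|\bar j-I|\le C/L$. Its Bogoliubov form is strictly positive except for the global phase mode.*

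By the Borel-Cantelli lemma, this gives the almost sure bound stated in Sec. 1.

*Proof.* We first show that, for $a$ large, the minimizer of Sec. 4.3 satisfies

$$r>1/2\ \text{ outside the holes},\qquad|u|\le1/2\ \text{ on bulk bonds}. \tag{25}$$

Take $x$, $p$ and $D$ as in Lemma 5. By (9), boxes centered at $x$ are tame from radius $\sqrt D$ on.

*Sites far from a hole: $D>4a$.* Here $h$ is harmonic in $B_{D/2}(x)$. Put $R=D^{3/4}$. Since $\kappa u^2\le4j^2/\gamma$, Lemmas 3 and 5 and Eq. (24) give

$$\sum_{e\subset B_R(x)}\kappa_eu_e^2\le CD^{-\alpha/2}\ln^2D\le C/\ln D. \tag{26}$$

Let $\sigma=1-r$ and $s=\sqrt D$. Let $\eta$ be a logarithmic cutoff that equals 1 on $B_{2s}(x)$ and vanishes from radius $R$ on. The variation $r\to r+\epsilon\eta^2\sigma$ is allowed for small $\epsilon>0$, so the derivative of $\mathcal F$ along it is nonnegative. Using Eq. (23), $\sigma\le1/2$ and $r(1-r^2)\ge3\sigma/4$, we obtain

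$$\sum\kappa[\nabla(\eta\sigma)]^2+\frac34\sum\phi^4\eta^2\sigma^2\le\frac14\sum\kappa(\nabla\eta)^2+\sum_{e\subset B_R(x)}\kappa F(u)\le\frac C{\ln D}. \tag{27}$$

On $B_{2s}(x)$ we have $\sum\kappa^{-1}\le Cs^2$ and $(\sum\phi^{-4})^{1/2}\le\sum\phi^{-2}\le Cs^2$. By the Cauchy-Schwarz inequality, Eqs. (26) and (27) give

$$\frac1s\sum_{B_{2s}(x)}(|u|+|\nabla\sigma|)+\frac1{s^2}\sum_{B_{2s}(x)}\sigma\le\frac C{\sqrt{\ln D}}.$$

In this box we can write $w=re^{i\theta}$ with $u=\nabla\theta$. For $a$ large there is thus a ring, with radius in $[s,2s]$, on which $\sigma\le1/4$ and, after a global phase rotation, $|\theta|\le1/4$. Since $\gamma\nabla\theta$ is conserved, the maximum principle gives $|\theta|\le1/4$ inside the ring. Hence $|u|\le1/2$ there, and the bond energies are the true ones.

At a site $y$ inside the ring, put $Y_y=\sum_{z\sim y}\kappa_{yz}(w_y-w_z)$. Current conservation says that $\bar w_yY_y$ is real. It is also nonnegative. If $r_y=1$, this follows from $|w_z|\le1$. If $r_y<1$, it follows because increasing $r_y$ cannot lower $\mathcal F$.

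Since ${\rm Re}\,w_y>0$, we get ${\rm Re}\,Y_y\ge0$. The minimum principle for ${\rm Re}\,w$ then gives $r_x\ge\frac34\cos\frac14>\frac12$.

*Sites near a hole: $a<D\le4a$.* The only trap plaquettes in $B_D(x)$ belong to $\hat Q_p$. Let $d$ be the distance from $x$ to $\hat Q_p$, and put $s=2\sqrt a$ and $s'=\max(s,d)$. Every ring around $x$ with radius in $[d,D]$ meets $\hat Q_p$. Apply Lemma 3 to $(h-\max_{\hat Q_p}h)^+$ and $(\min_{\hat Q_p}h-h)^+$. With Lemma 5 and Eq. (20),

$${\rm osc}_{B_{s'}(x)}h\le C(s'/D)^\alpha\ln a+Ca^{-3}.$$

If $d>s$, apply also the harmonic case of Lemma 3 between the radii $s$ and $d$. In both cases, ${\rm osc}_{B_s(x)}h\le Ca^{-\alpha/2}\ln a$. By Eq. (10), $\gamma\ge1$ on the bulk bonds at $x$, so they have $|u|\le1/2$ for $a$ large.

Suppose that $r_x=1/2$, and write $\psi=\phi w$. Then $1\le|\psi_x|^2\le5/2$ and $W_x\le-8$. The bulk bonds at $x$ have $\cos u>0$, and at most one neighbor lies in the hole. Therefore

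$$\frac12\frac{\partial\mathcal F}{\partial|\psi_x|}\le(4+W_x+|\psi_x|^2)|\psi_x|+13a^{-4}<0.$$

This contradicts minimality, and Eq. (25) is proved.

*Stability.* Let $w'$ be close to $w$, and let $w''$ be its projection onto the unit disk. Put $\vartheta=\arg(w''/w)$ outside the holes. By Eq. (25), $(w'',u+\nabla\vartheta)$ is a configuration with $|u+\nabla\vartheta|<1$. Also $\sum j^*\nabla\vartheta=0$, because $j^*$ is conserved and vanishes on hole bonds. Hence

$$E(\phi w')\ge E(\phi w'')\ge E(\phi w).$$

Thus $\psi=\phi w$ is a local minimum of the true energy (1). Its current is $j$, which obeys Eq. (17).

*Strict positivity.* We claim that a zero mode $\xi$ of $\mathcal H$ with ${\rm Re}\,\bar\psi_x\xi_x=0$ for all $x$ is a real multiple of $i\psi$. Such a mode satisfies $A\xi=0$, and outside the holes $\xi=i\vartheta\psi$ with $\vartheta$ real.

On a hole $A\ge a^4$, so we can eliminate the hole sites. This gives a real symmetric matrix $A'$ with $A'\psi=A'\xi=0$. Its additional entries are at most $a^{-4}$ in modulus and connect sites on the rim $|y-p|=a+1$ of one hole. We have

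$$0=\langle\xi,A'\xi\rangle=-\sum_{\{x,y\}}A'_{xy}\,{\rm Re}(\bar\psi_x\psi_y)\,(\vartheta_x-\vartheta_y)^2.$$

Bulk bonds enter with positive coefficients, which exceed $1/2$ along a rim. The $O(a^2)$ additional terms of a rim total at most $Ca^{-1}\sum_{\rm rim}(\nabla\vartheta)^2$ in modulus. For $a$ large, $\vartheta$ is therefore constant, and the claim follows.

Work modulo the global phase. The claim says that $(\psi,W)\mapsto dE(\psi)$ has surjective derivative at our solution. The stationary pairs with this property form a smooth manifold of dimension $L^2$. Its projection onto $W$ is singular exactly where $\mathcal H$ has an additional zero mode. By Sard's theorem, the corresponding potentials form a set of probability zero.

*The range of currents.* All the conditions on $a$ involve only $\mu$ and $V_1$, and we now fix $a$. The pattern confines a fixed number of Gaussian variables to fixed intervals, so $\varpi\ge e^{-C/V_0^2}$. By Eq. (11), $1/(200S_0)\ge e^{-C/V_0^2}$ with a larger $C$. ∎

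### 5.2 The limit of weak disorder

Traps become rare as $V_0\to0$, and the bound of Theorem 1 deteriorates. The lattice itself can take over their role. We say that $\mu$ has the *pinning property* if the following holds. Whenever a field $\psi$ on $\mathbb Z^2$ with $|\psi|^2\le\mu$ minimizes the energy with $V=0$ under all finitely supported changes, no bond has $\bar\psi_x\psi_y\in(-\infty,0]$.

**Theorem 2.** *All sufficiently large $\mu$ have the pinning property. For every $\mu>0$ with this property there are $I_*,V_*>0$ such that the following holds typically for each $0<V_0\le V_*$. For every $I\in[0,I_*]$ there is a stable state with $|\bar j-I|\le C/L$. In particular,*

$$\liminf_{V_0\to0}\,\liminf_{L\to\infty}j_{\rm c}\ge I_*>0.$$

*Proof.* Suppose that the property fails, on the bond $e_0=(0,e_1)$, along a sequence $\mu\to\infty$. Put $w=\psi/\sqrt\mu$. Replacing a single value $w_x$ by 1 shows that $\mu(1-|w_x|^2)^2\le32$. A subsequence thus converges to a field of modulus one, whose phase differences satisfy $u_{e_0}=\pi$. Minimality under phase variations gives, in the limit,

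$$\sum_e\cos u_e\,(\nabla\vartheta)_e^2\ge0 \tag{28}$$

for all finitely supported real $\vartheta$.

Let $\Gamma$ be the potential kernel of the square lattice [20]. It has the lattice symmetries and satisfies $\Delta\Gamma=4\delta_0$, $\Gamma(0)=0$, $\Gamma(e_1)=1$ and $\Gamma(e_1+e_2)=4/\pi$. At large Euclidean distance $\|z\|$ it equals $\frac2\pi\ln\|z\|+{\rm const}+O(\|z\|^{-2})$.

Take $\vartheta(z)=\Gamma(z)-\Gamma(z-e_1)$. Since $\vartheta=O(|z|^{-1})$ and $\nabla\vartheta=O(|z|^{-2})$, Eq. (28) extends to $\vartheta$ by a cutoff. We have $\sum(\nabla\vartheta)^2=8$ and $(\nabla\vartheta)_{e_0}^2=4$. The left side of Eq. (28) therefore equals

$$-\sum_{e\ne e_0}(1-\cos u_e)(\nabla\vartheta)_e^2.$$

Consider a plaquette containing $e_0$. On its other three bonds $\nabla\vartheta\ne0$. At least one of them has $\cos u_e<1$, because the four phase differences sum to a multiple of $2\pi$. The expression is thus negative, a contradiction.

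Now let $\mu$ have the pinning property. Apply Lemma 2 with a new definition: $x$ is $S$-bad if $|V_x|>S/S_0^2$. For each $S_0$, condition (7) holds once $V_0\le V_*(S_0)$. Use the reference current of Sec. 4.1 with $I\le I_*=1/S_0$.

A bond with $j^*\ne0$ has an endpoint $x\notin\mathcal B$. For this $x$ and all $y$,

$$|V_y|\le\max(S_0,|y-x|)/S_0^2,\qquad\phi_y^2\le\mu+10+|y-x|, \tag{29}$$

where the second bound follows from (c).

Minimize $E(\psi)-\sum_ej_e^*u_e$ over the compact set defined by

$$|\psi|\le\phi,\qquad u_{xy}\in[-\pi,\pi],\qquad\bar\psi_x\psi_y=|\psi_x\psi_y|e^{iu_{xy}}.$$

We claim that, for $S_0$ large, every minimizer has $\psi_x\psi_y\ne0$ and $|u_{xy}|\le\pi-1/S_0$ on all bonds with $j^*\ne0$.

If not, take counterexamples with $S_0\to\infty$, each centered at the offending bond. By Eq. (29), the potential tends to zero locally, and a subsequence of the fields converges pointwise. By Eq. (4), any change of $\psi$ on a fixed finite set can be projected onto $|\psi|\le\phi$ without raising $E$. Such a change alters $\sum j^*u$ by $O(1/S_0)$. The limit therefore minimizes the clean energy under finite changes, and it has a bond with $\bar\psi_x\psi_y\in(-\infty,0]$.

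The limit grows sublinearly by Eq. (29). At a maximum of $|\psi_z|/(R+|z|)$, the GP equation gives $|\psi_z|^2\le\mu+4/R$. Letting $R\to\infty$ yields $|\psi|^2\le\mu$ everywhere. This contradicts the pinning property and proves the claim.

Fix such an $S_0$. By the claim, a small change of $\psi$ changes $u$ by a gradient on the support of $j^*$, and so leaves $\sum j^*u$ unchanged. Using the projection again, $\psi$ is a local minimum of $E$. For $L>2\pi S_0$, the twists by $\pm2\pi/L$ keep $u$ in $[-\pi,\pi]$ on the support of $j^*$. Equation (17) then follows as before. ∎

## 6 Summary and Discussions

We have shown that the two-dimensional lattice GP equation with Gaussian disorder has stable solutions with a current density bounded away from zero as $L\to\infty$. The threshold for the existence of a stable flow therefore does not decay as $L^{-f(V_0)}$, and unbounded disorder does not force it to vanish. Because these states are stable at all wavelengths, they are in particular stable against the long-wavelength perturbations considered in Ref. [6]. The construction has no analogue in one dimension, where the current cannot go around a bad region.

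The size dependence in Ref. [6] comes from a logarithmically growing depletion of a plane-wave condensate. Reference [7] relates the same infrared singularity to slow spatial wandering of the phase. Our results are consistent with such wandering, since the proof controls phase differences only locally and does not require a macroscopic occupation of any plane wave.

The quantity $j_{\rm c}$ is the largest current of a metastable state, and our states may contain pinned vortices. It should be distinguished from the current at which the first vortex appears when the gas is accelerated from rest. That current may well vanish with increasing size, and we do not determine which states a given acceleration protocol reaches. We have also worked at fixed chemical potential and zero temperature, and have not included decay by quantum tunneling.

The bound $e^{-C/V_0^2}$ is not expected to be sharp. Theorem 2 replaces it by a constant at large $\mu$, and would do so at every $\mu$ for which the clean lattice has the pinning property. We have not proved this property for small $\mu$. In that regime the critical velocity is positive at each disorder strength, while its limit as $V_0\to0$ remains open.
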